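\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Causal Memory Can Evade Polyspectra of Every Order,\\ Up to a Sharp Shot-Noise Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct causal counting processes whose polyspectra of every order equal those of a Gaussian-driven memory model, while their histograms follow a similarity profile of freely chosen shape. A related process has every joint moment of an independent sequence and is nevertheless time irreversible. We then determine how large such hidden correlations can be. For independent reference counts with small log-rate variance $s$ and base rate $\lambda_0=s^{-\gamma}$, the largest correlation compatible with all polyspectra is $\exp[-(2\pi^2/9+o(1))/(\lambda_0s^2)]$ for $1<\gamma<2$ and of order one for $\gamma\ge2$. We also find the exact exponent when only the first $m\sim1/s$ polyspectra are fixed. For every summable kernel with a nonvanishing transfer function, hidden memory becomes observable at $\lambda_0\sim\epsilon^{-4}$, where $\epsilon$ is the modulation strength.
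\end{abstract}

\maketitle

\section{Introduction}

The power spectrum of a record holds its covariances, and the polyspectra hold its higher cumulants~\cite{Brillinger}. Pinheiro~\cite{Pinheiro} proposed that a counting process with causal memory shows an asymmetric recurrence of histogram shapes with no accompanying spectral peak. That evidence is numerical and concerns order two. Other recent work exhibits arrows of time that escape order two and recovers them at order three~\cite{Kresin} or four~\cite{Costa}. Sequences that are independent in small groups hide dependence up to any fixed order~\cite{Bradley}.

At infinite order, the lognormal law is not determined by its moments~\cite{Heyde}, and dependent variables can have factorizing moments~\cite{Bisgaard}. Closest to our work, Carron and Neyrinck~\cite{Carron} built fields on finitely many sites that share all correlation functions with a lognormal field. They argued that the ambiguity is unimportant for weak fluctuations.

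A counting experiment has weak fluctuations and also shot noise. The question is therefore quantitative: \textit{How large a temporal correlation can survive shot noise while leaving every polyspectrum unchanged?}

We first turn the lognormal ambiguity into a causal dynamics with (1) no effect on any polyspectrum, (2) a similarity profile of arbitrary shape, and (3) the capacity to carry an arrow of time. Our main result, Theorem 4, then answers the question with upper and lower bounds whose exponents coincide. Proofs are in the Supplemental Material. No data or simulations are used.

\section{Causal Memory Framework}

Time is divided into ticks $t\in\mathbb Z$. Given the rates $\lambda_0e^{Y_t}$, the counts $N_t$ are independent Poisson variables. The sampled model of Ref.~\cite{Pinheiro} is
\begin{equation}
Y_t=\epsilon\sum_{\tau\ge0}K_\tau\,\xi_{t-\tau}.
\end{equation}
We take $K$ summable and the white noise $\xi$ standard Gaussian, and call this the \textit{Gaussian model}. The log rate has covariance $C_Y(\tau)$ and spectrum $F(\omega)=\epsilon^2|\hat K(\omega)|^2$, with extreme values $F_{\min}$ and $F_{\max}$. In the \textit{white model}, $F\equiv s$ and the counts are independent.

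We assume $F_{\min}>0$. For the exponentially decaying kernel of Ref.~\cite{Pinheiro}, $\im\hat K$ has finitely many zeros, so this excludes only finitely many values of the coefficient $K_0$.

The Gaussian model itself hides nothing from the spectrum. It is a log-Gaussian Cox process~\cite{Moller}, with mean $\mu=\lambda_0e^{C_Y(0)/2}$ and
\begin{equation}
\Cov(N_0,N_\tau)=\mu^2\big(e^{C_Y(\tau)}-1\big)+\mu\,\mathbf 1_{\tau=0}.
\end{equation}
The mean and the power spectrum thus fix $C_Y$ and $\lambda_0$, and with them every similarity profile, whether or not the spectrum has a peak. The model is also time reversible, because $C_Y$ is even~\cite{Weiss}. Hidden memory needs a different mechanism.

An \textit{$m$-twin} of the Gaussian model is any sequence of counts that are independent Poisson variables given some random rates, and whose joint moments of total order at most $m$ equal those of the model. Its polyspectra then agree with the model's up to order $m$. A \textit{twin} is an $\infty$-twin. Factorial moments of counts are moments of rates, so the condition can equally be imposed on the rates.

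\subsection{Why All Polyspectra Can Fail}

Let $\phi_s$ be the centered normal density of variance $s\le1$. A \textit{comb of order $m$} is a nonzero function $c$, with $|c|<1$ almost everywhere, such that
\begin{equation}
\int e^{nz}\phi_s(z)\,c(z)\,dz=0,\qquad n=0,1,\dots,m.
\label{eq:comb}
\end{equation}
Stieltjes' example $\sin(\pi z/s)$ has infinite order~\cite{Heyde}.

Choose $s<F_{\min}$ and let $X$ be a causally filtered Gaussian noise with spectrum $F-s$. In the white model take $s=F$ and $X=0$. Put $Y_t=X_t+Z_t$, and draw $Z_t$ with fresh randomness from the density
\begin{equation}
\phi_s(z)\,[1+h_t\,c(z)].
\label{eq:twin}
\end{equation}
The memory variable $h_t\in[-1,1]$ may be any function of earlier log rates and of an auxiliary noise. The comb may depend on $X_t$. Unless stated otherwise we use
\begin{equation}
c(z)=\frac{\cos[2\pi(z+X_t)/s]-e_s\cos(2\pi X_t/s)}{1+e_s},
\label{eq:locked}
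\end{equation}
where $e_s=e^{-2\pi^2/s}$. Its fringes sit at fixed values of $Y_t$, so the fluctuations of $X$ do not wash them out of a histogram. The memory sets their contrast, to which no power of the rate responds.

\section{Observable Signatures}

The construction has three signatures.

\textbf{Theorem 1 (Silence at every order):} \textit{For any rule $h_t$ and any combs of order $m\le\infty$, Eq.~\eqref{eq:twin} defines an $m$-twin. The comb \eqref{eq:locked} has infinite order.}

Every polynomial statistic of a twin, such as a periodogram or a sample bispectrum, has the same mean, variance and higher moments as in the Gaussian model.

Next let $H_j$ be the normalized histogram of the counts in the $j$th window of $L$ ticks. Set $g(k)=\cos[(2\pi/s)\ln(k/\lambda_0)]$, with $g(0)=0$. Define $G_j=\sum_kg(k)H_j(k)$ and the similarity $S_{ij}=1-(G_i-G_j)^2/4$.

\textbf{Theorem 2 (Arbitrary similarity profile):} \textit{Let $r(j)$, $j\ge1$, be finitely supported with $\sum_j|r(j)|<1/\pi$. There is a causal twin, stationary under window shifts, and a constant $\bar S$ such that, for all $j\ge1$,}
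\begin{equation}
\Big|\E S_{0j}-\bar S-\frac{r(j)}8\Big|\le\frac{4\pi e^{C_Y(0)/4}}{s\sqrt{\lambda_0}}+2e_s .
\label{eq:profile}
\end{equation}
\textit{For the white model there is also such a twin whose Jensen--Shannon similarity $1-\mathrm{JSD}(|\nabla H_0|,|\nabla H_j|)$ has mean exactly $\bar S'+\Delta\,r(j)$, with $\Delta>0$ for all large $L$.}

The second statistic is that of Ref.~\cite{Pinheiro}, with gradients normalized to unit sum. One may choose $r$ with a sharp peak whose two flanks differ in proportion to the cosine of an orientation angle, as proposed there.

\textbf{Theorem 3 (Hidden arrow of time):} \textit{In the white model, fix a lag $T\ge1$ and a comb of order at least one. The rule $h_t=\sgn Y_{t-T}$ has a stationary mixing solution, and there is a bounded $f$ with}
\begin{equation}
\Cov\big(N_0,f(N_T)\big)>0=\Cov\big(f(N_0),N_T\big).
\label{eq:arrow}
\end{equation}

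With a comb of infinite order, this irreversible process has polyspectra that are all real and constant.

\section{Limits on Experimental Detection}

Fix $T\ge1$ and define the \textit{visibility}
\begin{equation}
V_m=\sup\big|\Cov\big(f_1(N_0),f_2(N_T)\big)\big|.
\end{equation}
The supremum runs over functions with $|f_1|,|f_2|\le1$ and over \textit{all} $m$-twins of the white model, whether or not they have the form \eqref{eq:twin}. Put
\begin{equation}
\psi_\ell=\arccos\frac{1+e^{-\ell}}2,\qquad \psi_\infty=\frac\pi3 .
\end{equation}

\textbf{Theorem 4 (Sharp visibility law):} \textit{Let $s\to0$ with $\lambda_0=s^{-\gamma}$ and $ms/2\to\ell\in(0,\infty]$, where $m=\infty$ is allowed.}

\textit{(a) If $1<\gamma<2$, then}
\begin{equation}
V_m=\exp\Big[-\frac{2\psi_\ell^2+o(1)}{\lambda_0s^2}\Big].
\label{eq:law}
\end{equation}
\textit{In particular, $\lambda_0s^2\ln V_\infty\to-2\pi^2/9$. The process of Theorem 3 attains the exponent with an explicit comb.}

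\textit{(b) If $\gamma\ge2$, then $\liminf V_m>0$.}

\textit{(c) Fix any kernel with $F_{\min}>0$, put $s=F_{\max}$, and let $1<\gamma<2$. The joint laws of any $d$ counts in any twin and in the Gaussian model satisfy}
\begin{equation}
\|\mathcal P-\mathcal P_{\rm G}\|_1\le2\Big(\frac{F_{\max}}{F_{\min}}\Big)^{d/2}\big(e^{d\eta}-1\big),
\label{eq:dticks}
\end{equation}
\textit{where $\eta=\exp[-(2\pi^2/9-o(1))/(\lambda_0s^2)]$ depends on neither $d$ nor the twin.}

Equation \eqref{eq:law} has a simple reading. Shot noise blurs $\ln N$ with variance about $1/\lambda_0$, which damps a fringe of wave number $k$ by $e^{-k^2/2\lambda_0}$. The theorem identifies $2\psi_\ell/s$ as the slowest fringe that the moments cannot see. At infinite order this is $2\pi/(3s)$, against $\pi/s$ for the classical comb~\cite{Heyde,Carron}. The optimal comb is chirped, and it vanishes at rates below $\lambda_0/4$.

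For a fixed kernel, $F\propto\epsilon^2$. Theorem 2 gives hidden correlations of order one when $\lambda_0\epsilon^4\to\infty$. If $\lambda_0\epsilon^4$ instead vanishes like a power of $\epsilon$, Eq.~\eqref{eq:dticks} makes their effect on any bounded statistic of fixed windows smaller than every power of $\epsilon$. This includes $\gamma\le1$, since lowering $\lambda_0$ thins the counts and cannot increase the distance between two laws. The threshold is thus $\lambda_0\sim\epsilon^{-4}$.

\section{Discussion}

These results bear on the analysis of counting records in three ways.

\textit{First}, raising the spectral order has a limited return. Known moment-matching bounds for bounded rates~\cite{WuYang} and for sub-Gaussian mixing laws~\cite{DoDao} tend to zero as $m\to\infty$. Here the exponent is approximately $m/(\lambda_0s)$ for small $\ell$, but it saturates once $m\gg1/s$.

\textit{Second}, a lopsided similarity peak is not evidence of irreversibility, since the processes built for Theorem 2 are reversible. Conversely, Theorem 3 shows that real polyspectra at every order do not establish reversibility.

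\textit{Third}, the law sets a scale for experiments. In the white model with $s=\epsilon^2$ and $\epsilon=0.04$, the scale $2\pi^2/(9s^2)$ is about $9\times10^5$ counts per tick. Far below it, Eq.~\eqref{eq:law} indicates that an appreciable correlation must leave a trace in some polyspectrum.

Our statements concern discrete ticks and polyspectra of the counts themselves. The spectrum of a suitable nonpolynomial function such as $g(N_t)$ can reveal the memory. The exact exponent is proved for the white model, and its prefactor is not determined. We make no claim that this mechanism explains the data discussed in Ref.~\cite{Pinheiro}.

\section{Conclusion}

Causal memory can shape histogram recurrences and create an arrow of time without changing any polyspectrum. Shot noise limits the effect. It is of order one above $\lambda_0\sim\epsilon^{-4}$, and below that rate its largest possible size follows Eq.~\eqref{eq:law}, with constant $2\pi^2/9$ at infinite order.

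\onecolumngrid
\section*{Supplemental Material}

Throughout, $x=e^y$ is the rate divided by $\lambda_0$, and
\[
\pi_k(x)=e^{-\lambda_0x}\frac{(\lambda_0x)^k}{k!},\qquad
p_k=\int\pi_k(e^y)\phi_s(y)\,dy,\qquad
\delta_k=\int\pi_k(e^y)\phi_s(y)c(y)\,dy .
\]
When $X=0$, the count $N_t$ has conditional law $p+h_t\delta$ given the past. We have $\sum_k\delta_k=0$. Also $\delta\ne0$, because the generating function of a Poisson mixture is the Laplace transform of its mixing law. The letters $C$ and $c_0$ denote positive constants independent of $s$.

\subsection*{A. Construction and Signatures}

\textit{Proof of Theorem 1.} Condition on $X$, the auxiliary noise and all $Z_u$ with $u<t$. By Eq.~\eqref{eq:comb}, the conditional mean of $e^{nZ_t}$ is $e^{sn^2/2}$ for $0\le n\le m$. Removing the latest tick repeatedly gives, for finitely supported integers $0\le n_t\le m$,
\[
\E\, e^{\sum_tn_tY_t}=\E\, e^{\sum_tn_tX_t}\prod_te^{sn_t^2/2}.
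\]
This is the value for a Gaussian sequence with spectrum $(F-s)+s=F$, so the rate moments agree. For every integer $n$, positive or negative, $\int e^{nz+2\pi iz/s}\phi_s\,dz=e_se^{sn^2/2}$. Hence the comb \eqref{eq:locked} satisfies Eq.~\eqref{eq:comb} for all $n\in\mathbb Z$. \hfill$\square$

\medskip
\textit{Proof of Theorem 2.} The numbers $\sin[\pi r(|j|)/2]$, $j\ne0$, have absolute sum less than one. By the Fej\'er--Riesz theorem they are the correlations of a finite causal Gaussian moving average, which we take independent of $X$. Its signs $\sigma_j$ have mean zero and covariance $r(j)$, by the arcsine law~\cite{VanVleck}. Set $h_t=\sigma_j$ in window $j$.

Let $U_t=\cos(2\pi Y_t/s)$ and $\chi=2\pi X_t/s$. Given $X$ and $h$, the $U_t$ are independent, with means
\[
e_s\cos\chi+h_t\,\frac{\tfrac12+\tfrac12e_s^4\cos2\chi-e_s^2\cos^2\chi}{1+e_s}.
\]
This is within $2e_s$ of $h_t/2$. Thus $|\E U_tU_u-r(j)/4|\le3e_s$ for $t$ in window $0$ and $u$ in window $j$.

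Write $\Lambda=\lambda_0e^{Y_t}$. Then $|g(N_t)-U_t|\le(4\pi/s)|N_t-\Lambda|/\Lambda$. For $N_t\ge\Lambda/2$ this follows from the mean value theorem, and otherwise the right side exceeds $2$. Therefore
\[
\E|g(N_t)-U_t|\le\frac{4\pi}s\,(\E\Lambda^{-1})^{1/2}=\frac{4\pi e^{C_Y(0)/4}}{s\sqrt{\lambda_0}},
\]
where we used Eq.~\eqref{eq:comb} with $n=-1$. Since $\E S_{0j}=1-\E G_0^2/2+\E G_0G_j/2$, averaging over $t$ and $u$ gives Eq.~\eqref{eq:profile}. The process is reversible because $X$ and $\sigma$ are independent and reversible, and the ticks are conditionally independent.

For the second claim, set $h_t=h_*(1+\sigma_j)/2$ with $0<h_*\le1$. Given the signs, the windows are independent samples from $p$ or from $p+h_*\delta$. Let $S_{--}$, $S_{+-}$ and $S_{++}$ be the conditional mean similarities. The mean at lag $j$ is then $\bar S'+\Delta\,r(j)$, with $\Delta=(S_{++}+S_{--}-2S_{+-})/4$. As $L\to\infty$ the histograms converge in $\ell^1$, so
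\[
\Delta\to\tfrac12\,\mathrm{JSD}\big(|\nabla p|,|\nabla(p+h_*\delta)|\big).
\]
This limit vanishes only if $|\nabla p+h_*\nabla\delta|$ is proportional to $|\nabla p|$. In that case $\nabla\delta$ vanishes wherever $\nabla p$ does, and elsewhere the ratios $\varrho_k=\nabla\delta_k/\nabla p_k$ make $|1+h_*\varrho_k|$ constant. The ratios are not all equal, since $\delta$ is not a multiple of $p$. Two distinct ratios force $h_*(\varrho_k+\varrho_{k'})=-2$. So every $h_*$, with at most one exception, gives a positive limit. \hfill$\square$

\medskip
\textit{Proof of Theorem 3.} On each residue class modulo $T$, the signs of $Y_t$ form a two-state Markov chain with positive transition probabilities. Interleaving $T$ independent stationary copies gives a stationary mixing solution. The conditional mean of $N_T$ given the past is the constant $\lambda_0e^{s/2}$, which proves the equality in Eq.~\eqref{eq:arrow}. For $f(k)=\sgn\delta_k$, the conditional mean of $f(N_T)$ is $\sum_kp_kf(k)+\|\delta\|_1\sgn Y_0$. Hence, for any integrable $f_1(N_0)$,
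\begin{equation}
\Cov\big(f_1(N_0),f(N_T)\big)=\|\delta\|_1\Cov\big(f_1(N_0),\sgn Y_0\big).
\label{eq:cov}
\end{equation}
For $f_1(k)=k$, the last covariance equals $\lambda_0\Cov(e^{Y_0},\sgn Y_0)>0$. \hfill$\square$

\subsection*{B. Equilibrium Potential}

Both bounds in Theorem 4 use one analytic function. It is the known equilibrium potential of the Stieltjes--Wigert, or Chern--Simons, matrix model~\cite{Forrester}. We derive the properties we need.

For $0<\ell\le\infty$ put $q=e^{-\ell}$ and $I=\{x>0:1+qx\le2\sqrt x\}$. This is an interval $[a,b]$ with $a<1<b$, and it is $[1/4,\infty)$ when $q=0$. Let $v(\zeta)$ be the root of
\[
v^2-(1+q\zeta)v+\zeta=0
\]
that is analytic on $\mathbb C\setminus I$ and has $v(0)=1$. It has no zeros, since $v=0$ forces $\zeta=0$. At infinity, $v\to1/q$ if $q>0$, and $|v|^2\sim|\zeta|$ if $q=0$. The domain is simply connected, once $\infty$ is added in the case $q>0$. So $\ln v$ is single valued, and it is real on $\mathbb R\setminus I$. On the upper side of $I$,
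\[
v=\sqrt x\,e^{-i\psi(x)},\qquad \psi(x)=\arccos\frac{1+qx}{2\sqrt x},\qquad\psi(1)=\psi_\ell .
\]
For $\zeta\in\mathbb C\setminus[a,\infty)$ and $e^y\in I$, define
\[
W(\zeta)=\tfrac12\ln^2a+2\int_a^\zeta\frac{\ln v(\zeta')}{\zeta'}\,d\zeta',\qquad
\Psi(y)=2\int_{\ln a}^y\psi(e^{y'})\,dy' .
\]

\textbf{Lemma 1.} \textit{(i) For $x\in I$, $W(x+i0)=y^2/2-i\Psi(y)$.}

\textit{(ii) For $x>0$ outside $I$, $\tfrac12\min(\ln^2a,\ln^2b)\le\re W(x)\le y^2/2$.}

\textit{(iii) If $\ell<\infty$, the measure $\psi(x)\,dx/(\pi x)$ on $I$ has mass $\ell$, and}
\[
\re W(\zeta)=W(0)+2\int_I\ln|1-\zeta/x|\,\frac{\psi(x)\,dx}{\pi x}.
\]

\textit{Proof.} Part (i) follows from $dW/dy=2\ln v$.

For (ii), the two roots are positive with product $x$. They lie on the same side of $1$, because the quadratic equals $(1-q)x>0$ at $v=1$. For $x<a$, $v$ is the larger root, so $\sqrt x<v<1$. For $x>b$ it is the smaller root, so $1<v<\sqrt x$. Thus $\re W$ grows as $x$ moves away from $I$, but more slowly than $y^2/2$.

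For (iii), the function $\zeta^{-1}\ln v$ is analytic off $I$, vanishes at infinity, and jumps by $-2i\psi/x$ across $I$. Cauchy's formula gives $\zeta^{-1}\ln v=\int_I\psi\,dx/[\pi x(\zeta-x)]$. Letting $\zeta\to\infty$ gives the mass, and integrating from $0$ gives the formula. \hfill$\square$

\subsection*{C. Upper Bound for All Twins}

\textbf{Lemma 2.} \textit{Let $s\to0$, $\lambda_0=s^{-\gamma}$ with $1<\gamma<2$, and let $M$ be an integer with $sM\to\ell\in(0,\infty)$. There are polynomials $A_k$ and $\rho$ of degree at most $2M$ such that}
\[
\sum_k|\pi_k(x)-A_k(x)|\le\rho(x)\quad(x\ge0),\qquad
\eta:=\int\rho(e^y)\phi_s(y)\,dy\le\exp\Big[-\frac{2\psi_\ell^2-o(1)}{\lambda_0s^2}\Big].
\]

\textit{Proof.} Use Sec.~B with parameter $sM$. It stays in a compact subset of $(0,\infty)$, so all constants below are uniform.

\textit{Step 1: nodes.} Let $\nu(x)=s^{-1}\int_a^x\psi(x')\,dx'/(\pi x')$, so that $\nu(b)=M$. Define $x_j$ by $\nu(x_j)=j$ and put
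\[
P(\zeta)=e^{W(0)/2s}\prod_{j=1}^M(1-\zeta/x_j).
\]
For $0<\kappa\le1$, the parabola $\Gamma_\kappa=\{(u+i\kappa)^2:u\in\mathbb R\}$ encloses $[0,\infty)$ at distance at least $\kappa^2$. By Lemma 1(iii),
\[
\ln|P(\zeta)|^2-\re W(\zeta)/s=2\int_I\ln|1-\zeta/x|\;d(\lfloor\nu\rfloor-\nu).
\]
The function $\lfloor\nu\rfloor-\nu$ is bounded by one and vanishes at $a$ and $b$. Integration by parts bounds the right side by twice the total variation of $\ln|x-\zeta|-\ln x$ on $I$. On $\Gamma_\kappa$ this variation is at most $2\ln(1+b/\kappa^2)+\ln(b/a)$. Therefore
\begin{equation}
C^{-1}\kappa^8\le|P(\zeta)|^2e^{-\re W(\zeta)/s}\le C\kappa^{-8},\qquad\zeta\in\Gamma_\kappa .
\label{eq:PW}
\end{equation}

\textit{Step 2: size on the real axis.} Let $w(z)=W(z^2)$ for $\im z>0$, extended continuously to the real line. Its derivative $4z^{-1}\ln v(z^2)$ is bounded. The polynomial $P(z^2)$ has only real zeros, so $|P(u^2)|\le|P((u+is)^2)|$. Equation \eqref{eq:PW} with $\kappa=s$ then gives $P(x)^2\le Cs^{-8}e^{\re W(x)/s}$. By Lemma 1, $\re W\le y^2/2$ and $\re W=O(1+|y|)$. Since $s\le1$,
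\begin{equation}
\int P(e^y)^2\phi_s(y)\,dy\le Cs^{-9}\int e^{\re W-y^2/2}\,dy\le Cs^{-9}.
\label{eq:real}
\end{equation}

\textit{Step 3: size on the parabola.} The function $w$ continues analytically across the real axis near $u=1$. There Lemma 1(i) gives
\[
\re w(u+i\kappa)=2\ln^2u+4\kappa\,\psi(u^2)/u+O(\kappa^2)\ge4\kappa\psi(1)-C\kappa^2 .
\]
The inequality follows by completing the square in $u-1$. It holds near $u=-1$ by symmetry. Elsewhere $\re w(u)\ge c_0$ by Lemma 1, so for small $\kappa$ it holds for all real $u$. Moreover $e^{-\re w/(sM)}\le C(1+|u|)^{-4}$ by Lemma 1(iii). We split this factor off $e^{-\re w/s}$ and use Eq.~\eqref{eq:PW} to obtain
\begin{equation}
B:=\int\frac{du}{|P((u+i\kappa)^2)|^2}\le C\kappa^{-8}\exp\Big[-\frac{4\kappa\psi(1)-C\kappa^2}s\Big].
\label{eq:B}
\end{equation}

\textit{Step 4: interpolation.} Let $A_k$, of degree less than $2M$, match $\pi_k$ and $\pi_k'$ at the nodes. Hermite's remainder formula, which is the residue theorem, reads
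\[
\pi_k(x)-A_k(x)=\frac{P(x)^2}{2\pi i}\oint_{\Gamma_\kappa}\frac{\pi_k(\zeta)\,d\zeta}{P(\zeta)^2(\zeta-x)},\qquad x\ge0.
\]
The contour can be closed at infinity because, on and inside it,
\[
\sum_k|\pi_k(\zeta)|=e^{\lambda_0(|\zeta|-\re\zeta)}\le e^{2\lambda_0\kappa^2}.
\]
On the contour $|d\zeta|=2(u^2+\kappa^2)^{1/2}du$. The distance $|\zeta-x|$ is at least $2|u|\kappa$ for $|u|\ge\kappa$ and at least $u^2+\kappa^2$ otherwise. Hence $|d\zeta|/|\zeta-x|\le2\,du/\kappa$, and we may take $\rho=P^2Be^{2\lambda_0\kappa^2}/(\pi\kappa)$. By Eqs.~\eqref{eq:real} and \eqref{eq:B},
\[
\eta\le C(s\kappa)^{-9}\exp\big[2\lambda_0\kappa^2-4\kappa\psi(1)/s+C\kappa^2/s\big].
\]
Choose $\kappa=\psi(1)/(\lambda_0s)$, which tends to zero. The first two terms in the exponent sum to $-2\psi(1)^2/(\lambda_0s^2)$, and $\psi(1)\to\psi_\ell$. The third term is $o(1/(\lambda_0s^2))$ because $\gamma>1$. So is the logarithm of the prefactor, because $\gamma<2$. \hfill$\square$

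\medskip
\textit{Proof of Theorem 4(c).} Regard $\pi(x)$ and $A(x)$ as vectors in $\ell^1$, with $\|\pi\|_1=1$. Let $x_1,\dots,x_d$ now denote the normalized rates at the $d$ ticks. Expanding the product gives
\[
\Big\|\bigotimes_i\pi(x_i)-\bigotimes_iA(x_i)\Big\|_1\le\prod_i[1+\rho(x_i)]-1 .
\]
The right side and each entry of $\bigotimes_iA(x_i)$ are polynomials, so their means are the same in the twin and in the Gaussian model. Thus $\|\mathcal P-\mathcal P_{\rm G}\|_1$ is at most twice the Gaussian mean of the right side.

The covariance matrix of the $d$ Gaussian log rates has eigenvalues in $[F_{\min},F_{\max}]$. Their density is therefore at most $(F_{\max}/F_{\min})^{d/2}\prod_i\phi_s(y_i)$, with $s=F_{\max}$. This gives Eq.~\eqref{eq:dticks}, since $(1+\eta)^d\le e^{d\eta}$. Lemma 2 applies for every finite $\ell$, and $2\psi_\ell^2\to2\pi^2/9$ as $\ell\to\infty$. \hfill$\square$

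\medskip
\textit{Upper bound in Theorem 4(a).} Only polynomials of total degree at most $m$ are now available. We share the degree between the two ticks by Smolyak's telescoping device~\cite{Smolyak}.

Fix $0<\ell'<\ell$ and an integer $J\ge2$. For $1\le j\le J$, apply Lemma 2 with $M=j\lfloor\ell'/(Js)\rfloor$ to obtain $A^{(j)}$, $\rho_j$ and $\eta_j$. Set $A^{(0)}=0$ and $\rho_0=\eta_0=1$. With $R^{(j)}=\pi-A^{(j)}$ and $D^{(j)}=A^{(j)}-A^{(j-1)}$,
\[
\pi\otimes\pi=\sum_{j=1}^JD^{(j)}\otimes A^{(J-j)}+\sum_{j=1}^JD^{(j)}\otimes R^{(J-j)}+R^{(J)}\otimes\pi .
\]
At the rates $(x,x')$, the terms after the first sum have total $\ell^1$ norm at most
\[
\sum_{j=1}^J[\rho_{j-1}(x)+\rho_j(x)]\,\rho_{J-j}(x')+\rho_J(x).
\]
This bound and the first sum are polynomials of total degree at most $2\ell'/s$, which is at most $m$ for small $s$. Arguing as above, the law $\mathcal P$ of $(N_0,N_T)$ in any $m$-twin satisfies
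\begin{equation}
\|\mathcal P-p\otimes p\|_1\le2\sum_{j=1}^J(\eta_{j-1}+\eta_j)\,\eta_{J-j}+2\eta_J .
\label{eq:pair}
\end{equation}

Let $z_i$ be the positive zeros of $2\cos z-1$. All zeros of this even function are real, and its Hadamard product gives
\[
\ell=-\ln(2\cos\psi_\ell-1)=-\sum_i\ln(1-\psi_\ell^2/z_i^2).
\]
So $\ell$ is a convex increasing function of $\psi_\ell^2$ that vanishes at zero. It follows that $\psi_\ell^2$ is increasing and subadditive in $\ell$.

The indices in each term of Eq.~\eqref{eq:pair} sum to at least $J-1$. Each term is therefore at most $\exp[-(2\psi_{\ell''}^2-o(1))/(\lambda_0s^2)]$, with $\ell''=\ell'(1-1/J)$. A covariance of functions bounded by one is at most $3\|\mathcal P-p\otimes p\|_1$. Let $s\to0$, then $J\to\infty$ and $\ell'\uparrow\ell$. \hfill$\square$

\subsection*{D. The Optimal Comb}

It remains to prove the lower bounds in Theorem 4(a) and (b). Let $\gamma>1$. If $\ell<\infty$, use Sec.~B with parameter $sM$, where $M=\lceil m/2\rceil+1$. If $\ell=\infty$, use $q=0$. In both cases $\psi(1)\to\psi_\ell$. Define
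\begin{equation}
c(y)=\sin\big[\Psi(y)/s+2\psi(e^y)\big]\quad\text{for }e^y\in I,\qquad c(y)=0\quad\text{otherwise}.
\label{eq:optimal}
\end{equation}
Taking the phase of a comb to be a harmonic conjugate of the log density is a known method~\cite{Lopez}. The gain here comes from doing so on the interval $I$.

\textit{Step 1: the comb has order $m$.} Let $\Phi=v^{-2}e^{-W/s}$. For $q>0$, Lemma 1 gives $\im W(x\pm i0)/s=\mp2\pi M$ on $(b,\infty)$. So $\Phi$ is analytic off $I$, and it is $O(|\zeta|^{-2M})$. For $q=0$, $\re W\sim\frac12\ln^2|\zeta|$, so $\Phi$ decays faster than every power. In both cases $\Phi(\bar\zeta)=\overline{\Phi(\zeta)}$. Deforming a contour around $I$ to infinity gives
\[
0=\int_Ix^n\im\Phi(x+i0)\,dx=\int e^{ny}e^{-y^2/2s}c(y)\,dy .
\]
This holds for $0\le n\le2M-2$ if $q>0$, and for all $n\ge0$ if $q=0$. Since $2M-2\ge m$, Theorems 1 and 3 provide a stationary $m$-twin with this comb.

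\textit{Step 2: its size after shot noise.} Choose $\alpha\in(0,\pi/2)$ with $\lambda_0s\sin\alpha=2\psi(1)$, and put
\[
\beta=\lambda_0s(1-\cos\alpha)=\frac{2\psi_\ell^2+o(1)}{\lambda_0s}\to0 .
\]
The Poisson generating function gives
\[
\|\delta\|_1\ge\Big|\sum_k\delta_ke^{i\alpha k}\Big|=\Big|\int e^{-[\beta-2i\psi(1)]e^y/s}\,\phi_s(y)c(y)\,dy\Big| .
\]
Fix a small $y_0>0$. The region $|y|>y_0$ contributes $O(e^{-c_0/s})$. Writing the sine as two exponentials turns the rest into $(\mathcal I_--\mathcal I_+)/2i$, where
\[
\mathcal I_\pm=\int_{-y_0}^{y_0}e^{\mp2i\psi(e^y)}e^{-\Theta_\pm(y)/s}\frac{dy}{\sqrt{2\pi s}},\qquad
\Theta_\pm=\frac{y^2}2\pm i\Psi(y)+[\beta-2i\psi(1)]e^y .
\]
The integrands are analytic in a fixed neighborhood of the segment, and $\re\Theta_\pm\ge y^2/2$ on it.

For $\mathcal I_-$ we have $\Theta_-'(0)=\beta-4i\psi(1)$. Pushing the middle of the segment slightly upward makes $\re\Theta_-$ bounded below by a positive constant on the whole contour. So $\mathcal I_-=O(e^{-c_0/s})$.

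For $\mathcal I_+$ we have $\re\Theta_+(0)=\Theta_+'(0)=\beta$ and $\re\Theta_+''(0)=1+\beta$. There is thus a nondegenerate saddle $y_*=O(\beta)$, with $\re\Theta_+(y_*)=\beta+O(\beta^2)$. Translate the segment by $y_*$. The two end pieces contribute $O(e^{-c_0/s})$. On the new segment, $\re[\Theta_+(y_*+y)-\Theta_+(y_*)]\ge y^2/4$ if $y_0$ is small. Rescaling $y$ by $\sqrt s$ and using dominated convergence gives
\[
|\mathcal I_+|=\big(|\Theta_+''(0)|^{-1/2}+o(1)\big)\,e^{-[\beta+O(\beta^2)]/s}.
\]
Since $\beta\to0$, this dominates the other contributions. Hence
\begin{equation}
\|\delta\|_1\ge c_0\exp\Big[-\frac{2\psi_\ell^2+o(1)}{\lambda_0s^2}\Big].
\label{eq:lower}
\end{equation}

\textit{Step 3: the correlation.} Take $f_1(k)=\sgn(k-\lambda_0)$ in Eq.~\eqref{eq:cov}. The density of $Y_0$ is $\phi_s(1+c\,\E h_0)\le2\phi_s$. Given $Y_0=y$, Chebyshev's inequality bounds the probability that $f_1(N_0)\ne\sgn y$ by $e^y/[\lambda_0(e^y-1)^2]$. Since $\lambda_0s\to\infty$, the unconditional probability tends to zero.

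Near $y=0$ the phase of $c$ has derivative of order $1/s$. One integration by parts on each side of zero therefore gives $\E\sgn Y_0=O(\sqrt s)$. It follows that $\Cov(f_1(N_0),\sgn Y_0)\to1$, and so $V_m\ge(1-o(1))\|\delta\|_1$.

For $1<\gamma<2$, Eq.~\eqref{eq:lower} matches the upper bound of Sec.~C, which proves (a). For $\gamma\ge2$ we have $\lambda_0s^2\ge1$, and Eq.~\eqref{eq:lower} proves (b). \hfill$\square$

\end{document}
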